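\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NTP}{\operatorname{NTP}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}

\title{Groups and rings with $\mathrm{NTP}_2$: a chain condition without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernikov, Kaplan and Simon proved a chain condition for uniformly definable normal subgroups in $\NTP_2$ theories, and asked whether normality is needed. We show that it is not, and that the subgroups may even be type-definable. We also extend their theorem on Artin-Schreier extensions of definable fields to all definable commutative rings of characteristic $p$, and to type-definable fields.
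\end{abstract}

\maketitle

\section{Introduction}

Shelah's class of $\NTP_2$ theories \cite{Sh} contains both the simple and the NIP theories. In each of these two subclasses the study of definable groups starts from a chain condition. In the NIP case this is the Baldwin-Saxl lemma \cite{BS}: a finite intersection of uniformly definable subgroups is the intersection of a bounded number of them.

What remains of this under $\NTP_2$? Given a family $(H_i)_{i\in I}$ of subgroups, write $H=\bigcap_{i}H_i$ and $H_{\neq i}=\bigcap_{j\neq i}H_j$.

\begin{fact}\label{fac:CKS}
\cite[Lemma 2.1, Theorem 3.1]{CKS} Let $T$ be $\NTP_2$.
\begin{enumerate}
\item If $(H_i)_{i<\omega}$ are uniformly definable \emph{normal} subgroups of a definable group, then $[H_{\neq i}:H]$ is finite for some $i$.
\item A definable field of characteristic $p>0$ has finitely many Artin-Schreier extensions.
\end{enumerate}
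\end{fact}

Problem 2.2 of \cite{CKS} asks whether (1) holds for arbitrary subgroups. The answer is yes in NIP theories, where Kaplan and Shelah also treat type-definable subgroups \cite[Lemma 3.2, Corollary 3.3]{KS}. It is also yes in strong$^2$ theories \cite[Theorem 4.12]{CKS}. The proof of (1) finds $\TP_2$ in an array of cosets of the $H_i$; see \cite{Bo} for a local version. Without normality such an array need not exist.

\begin{example}
Let $G$ be free on $(a_i)_{i<\omega}$ and let $H_i=\langle a_j:j\neq i\rangle$. All the indices $[H_{\neq i}:H]$ are infinite. But $G$ is the amalgam of $H_0$ and $H_1$ over their intersection, so the graph of their left cosets is a tree. Hence no two left cosets of $H_0$ both meet each of two left cosets of $H_1$.
\end{example}

Our main result answers the question, and removes the assumption of definability as well.

\begin{thm}\label{thm:A}
Let $T$ be $\NTP_2$.
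\begin{enumerate}
\item For every definable group $G$ and formula $\varphi(x,y)$ there is $k<\omega$ such that, for every family of at least $k$ subgroups $H_i=\varphi(G,a_i)$, we have $[H_{\neq i}:H]<k$ for some $i$.
\item If $(H_i)_{i<|T|^+}$ are any type-definable subgroups of a type-definable group, then $[H_{\neq i}:H]$ is bounded for some $i$.
\end{enumerate}
\end{thm}

We also strengthen Fact \ref{fac:CKS}(2). Let $\wp(x)=x^p-x$. The Artin-Schreier extensions of a field $K$ correspond to the subgroups of order $p$ of $K/\wp(K)$.

\begin{thm}\label{thm:B}
Let $T$ be $\NTP_2$.
\begin{enumerate}
\item If $R$ is a definable commutative $\Ff_p$-algebra, then $R/\wp(R)$ is finite.
\item If $K$ is a type-definable field of characteristic $p$, then $K/\wp(K)$ is bounded.
\end{enumerate}
\end{thm}

Part (2) was known for simple theories \cite[Theorem 3.2]{KSW}. For NIP theories, Johnson showed that $\wp$ is onto for infinite type-definable fields \cite{J1}, and for definable local domains with infinite residue field \cite{J2}.

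Theorem \ref{thm:A} is proved in Section \ref{sec:chain} and Theorem \ref{thm:B} in Section \ref{sec:rings}. Section \ref{sec:questions} discusses the quantitative version for strong theories, which we leave open.

\subsection*{Preliminaries}

We work in a monster model $\C$ of a complete theory $T$. Groups and rings live in a finite power of $\C$, and type-definable sets are defined over small sets. A formula $\varphi(x,y)$ has $\TP_2$ if there are $(a_{s,n})_{s,n<\omega}$ and $k$ such that every row $\{\varphi(x,a_{s,n}):n<\omega\}$ is $k$-inconsistent and every path $\{\varphi(x,a_{s,f(s)}):s<\omega\}$ is consistent. By compactness, arbitrarily large finite arrays with a fixed $k$ suffice. The theory is $\NTP_2$ if no formula has $\TP_2$.

A condition is \emph{closed} if it is type-definable. To \emph{extract} over $E$ is to replace an infinite sequence by an $E$-indiscernible one satisfying all the closed conditions over $E$ that hold of all its increasing tuples. We use the following standard facts.

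\begin{fact}\label{fac:bdd}
Let $P,Q\leq G$ be groups type-definable over $E$.
\begin{enumerate}
\item If $P\backslash G/Q$ is bounded, then it has size at most $2^{|T|+|E|}$, and elements with the same type over a model containing $E$ lie in the same double coset.
\item A type-definable set meeting unboundedly many double cosets contains an infinite sequence, indiscernible over any given small set, whose terms lie in distinct double cosets.
\item If $Q$ is a small directed intersection of type-definable subgroups $Q_j$, then $PgQ=\bigcap_jPgQ_j$. So $P\backslash G/Q$ is bounded if every $P\backslash G/Q_j$ is.
\end{enumerate}
\end{fact}

\section{Chain conditions for groups with $\NTP_2$}\label{sec:chain}

Throughout this section $T$ is $\NTP_2$. The plan is as follows. Without normality, $\NTP_2$ still bounds the number of certain \emph{double} cosets. From a counterexample to the chain condition we use such bounds to build, for each $m$, a product of $m$ infinite sets of cosets on which the group has boundedly many orbits. One orbit then contains a product of infinite sets, and this gives $\TP_2$.

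The first lemma adapts the product argument of \cite{BS,KS,CKS}.

\begin{lem}\label{lem:double}
Let $G$ be a type-definable group. There are no type-definable subgroups $P_s,Q_s$ and sequences $(\gamma_{s,n})_{n<\omega}$ in $G$, for $s<|T|^+$, such that:
\begin{itemize}
\item $(\gamma_{s,n})_n$ is indiscernible over parameters defining $G,P_s,Q_s$, and $\gamma_{s,1}\notin P_s\gamma_{s,0}Q_s$;
\item $\gamma_{s,n}\in P_t$ and $\gamma_{t,n}\in Q_s$ whenever $s<t$ and $n<\omega$.
\end{itemize}
\end{lem}

\begin{proof}
By compactness and indiscernibility, there is a formula $\varphi_s(x,y,d_s)$ in the partial type ``$x\in P_syQ_s$'' such that $\{\varphi_s(x,\gamma_{s,n},d_s):n<\omega\}$ is $2$-inconsistent. For $s_1<\dots<s_r$, the product $\gamma_{s_1,n_1}\cdots\gamma_{s_r,n_r}$ lies in $P_{s_l}\gamma_{s_l,n_l}Q_{s_l}$ for every $l$. So all paths are consistent. Infinitely many of the $\varphi_s(x,y,z)$ coincide, and that formula has $\TP_2$.
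\end{proof}

\subsection{Systems and flags}

It is convenient to have a definable order on parameters. So we add a new sort carrying a dense linear order and nothing else. This does not change the definable sets in the old sorts, and it preserves $\NTP_2$, which can be checked on formulas in one variable \cite{Ch}. Tuples whose first coordinate is in the new sort are ordered by that coordinate.

Let $A$ be a group and let $1\in U=U^{-1}\subseteq A$. A set $X\subseteq A$ is \emph{$U$-wide} if it contains a sequence $(a_n)_{n<\omega}$ with $a_n^{-1}a_{n'}\notin U$ for all $n\neq n'$. If $X$ and $A\setminus U$ are type-definable, this is a closed condition on their parameters, and it yields such sequences of any small length. We call $U$ a \emph{neighbourhood} of a subgroup $P$ if moreover $PUP=U$.

\begin{defn}\label{def:system}
A \emph{system} over a small set $E$ consists of the following data.
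\begin{itemize}
\item Groups $\Gamma\leq A$, type-definable over $E$.
\item An increasing $E$-indiscernible sequence $(e_i)_{i\in\Qq}$ of small tuples. A \emph{colour} is a tuple $e\equiv_Ee_0$.
\item For each colour $e$, a subgroup $H(e)\leq A$ and neighbourhoods $U(e)$, $V(e)$ of $H(e)$ with $V(e)^3\subseteq U(e)$. The sets $H(e)$, $A\setminus U(e)$ and $A\setminus V(e)$ are defined by fixed partial types over $E$ with parameter $e$.
\end{itemize}
We require that:
\begin{enumerate}
\item[(S1)] $\bigcap_{j\neq i}H(e_j)$ is $U(e_i)$-wide for every $i$;
\item[(S2)] $\Gamma\backslash A/\bigcap_{j\in J}H(e_j)$ is bounded for every finite $J\subseteq\Qq$.
\end{enumerate}
\end{defn}

Fix a system until the end of Subsection \ref{sub:frames}. We borrow some vocabulary from coset geometries. A \emph{vertex} is a pair $v=(e,g)$, where $e$ is a colour and $g\in A$. We think of it as the coset $gH(e)$. Put
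\[
av=(e,ag)\ \text{ for }a\in A,\qquad U_v=gU(e)g^{-1},\qquad V_v=gV(e)g^{-1}.
\]
A \emph{flag} is a small set $F$ of vertices such that:
\begin{itemize}
\item the colours, suitably listed, form an increasing sequence with the same Ehrenfeucht-Mostowski type over $E$ as $(e_i)$;
\item the cosets $gH(e)$, for $(e,g)\in F$, have a common element.
\end{itemize}
Being a flag is a closed condition over $E$, and a flag is linearly ordered by its colours. Let
\[
H_F=\bigcap_{(e,g)\in F}H(e),\qquad A_F=\bigcap_{(e,g)\in F}gH(e)g^{-1},\qquad\Gamma_F=\Gamma\cap A_F,
\]
with $H_\emptyset=A_\emptyset=A$. If $g$ is a common element of the cosets, then $A_F=gH_Fg^{-1}$. Also $U_v=gU(e)g^{-1}$ and $V_v=gV(e)g^{-1}$ for each $v\in F$ of colour $e$.

A vertex $v$ is \emph{free over} $F$ if $\Gamma_F$ is $U_v$-wide. It is \emph{pinned by} $F$ if $\Gamma_F$ is not $V_v$-wide. Freeness is a closed condition, and it passes to subsets of $F$. If $F$ pins $v$, then by compactness a finite subset of $F$ does, and this is implied by a single formula over $E$ true of $v$ and that subset.

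\begin{lem}\label{lem:flags}
Let $F$ be a flag.
\begin{enumerate}
\item $\Gamma\backslash A/H_F$ is bounded, and so is $\Gamma_L\backslash A_L/A_F$ for every $L\subseteq F$.
\item $A_{F\setminus\{v\}}$ is $U_v$-wide for every $v\in F$.
\item In any cut of $F$ one can insert a vertex $v$, free over $F$, so that $F\cup\{v\}$ is a flag.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be a common element of the cosets.

(1) The first claim follows from (S2) and Fact \ref{fac:bdd}(3). Suppose that $a,a'\in A_L$ and $a'g\in\Gamma agH_F$. Then $a'=\gamma ah$ with $\gamma\in\Gamma$ and $h\in A_F$, and necessarily $\gamma\in A_L$. This gives the second claim.

(2) Use (S1), indiscernibility and compactness, and then conjugate by $g$.

(3) Choose a colour $e$ so that $F\cup\{w\}$ is a flag with $w=(e,g)$ in the given cut. By (2), $A_F$ contains arbitrarily long sequences witnessing that it is $U_w$-wide. By (1), there is an infinite such sequence of the form $(\gamma_nah_n)_n$, where $\gamma_n\in\Gamma_F$, $a\in A_F$ and $h_n\in A_{\{w\}}$. As $U_w$ is a neighbourhood of $A_{\{w\}}$, we get $\gamma_n^{-1}\gamma_{n'}\notin aU_wa^{-1}$ for $n\neq n'$. Take $v=aw$.
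\end{proof}

\subsection{Frames}\label{sub:frames}

\begin{defn}
A \emph{frame} $(E',L,\bar B)$ consists of a small set $E'\supseteq E$, a set $L$ of vertices with coordinates in $E'$, and an $E'$-indiscernible sequence $\bar B=(B_i)_{i\in\Qq}$ of small tuples of vertices, called \emph{blocks}. The sets $L$ and $B_i$ must be pairwise disjoint, and their union must be a flag. Each block has a \emph{distinguished vertex} $v_i$ in a fixed position, and $(v_i)$ is increasing. Write $B_J=\bigcup_{i\in J}B_i$.

A frame $(E'',L',\bar B')$ is an \emph{extension} of $(E',L,\bar B)$ if $E''\supseteq E'$, $L'\supseteq L$, $\bar B'\equiv_{E'}\bar B$, and the following holds. Every vertex of $L'\setminus L$ has the same colour as a vertex of some tuple $B$ that can be added at one end of $\bar B'$ keeping it $E'$-indiscernible.
\end{defn}

Extension is transitive. A small chain of extensions has a limit: take the union of the parameter sets, the union of the sets $L$, and a realization of the union of the types of the block sequences.

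\begin{rem}\label{rem:convex}
Let $K_i\subseteq B_i$ consist of the vertices in a fixed non-empty set of positions. Suppose that $K_i<K_j$ for $i<j$, and that $\bigcup_iK_i$ is convex in the flag. Then the same holds in any extension. Indeed, by indiscernibility each vertex of a tuple $B$ as above lies below all the $K_i$ or above all of them.
\end{rem}

Call a frame \emph{tight} if $\Gamma_{L\cup B_J}\backslash A_L/A_{L\cup B_J}$ is bounded for every finite $J$. This is stronger than Lemma \ref{lem:flags}(1), where the group on the left is $\Gamma_L$.

\begin{lem}\label{lem:tight}
Every frame has a tight extension.
\end{lem}

\begin{proof}
Suppose that some frame has none. We build a chain of extensions $(E_s,L_s,\bar B^s)$ of it, for $s<|T|^+$, together with data contradicting Lemma \ref{lem:double}. At limit stages we take limits.

At stage $s$, choose $\bar B'$, indexed by $\Qq$, such that $\bar B'$ followed by $\bar B^s$ is $E_s$-indiscernible. Let $F=L_s\cup B^s_{\Qq}$. Then $(E_s\cup\bar B^s,F,\bar B')$ is an extension, so it is not tight. Thus $\Gamma_{F\cup C}\backslash A_F/A_{F\cup C}$ is unbounded for some finite union $C$ of blocks of $\bar B'$.

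On the other hand $\Gamma_F\backslash A_F/A_{F\cup C}$ is bounded by Lemma \ref{lem:flags}(1). So for some $b\in A_F$ the set $\Gamma_Fb$ meets unboundedly many of the former double cosets. Choose $(\gamma_{s,n})_{n<\omega}$ in $\Gamma_F$, indiscernible over $E_s\bar B^sCb$, with
\[
\gamma_{s,1}b\notin\Gamma_{F\cup C}\,\gamma_{s,0}b\,A_{F\cup C}.
\]
Since $b\in A_F$, the set $F\cup bC$ is a flag and $A_{F\cup bC}=bA_{F\cup C}b^{-1}$.

We claim that $\gamma_{s,1}\notin\Gamma_C\,\gamma_{s,0}\,\Gamma_{F\cup bC}$. Indeed, suppose that $\gamma_{s,1}=x\gamma_{s,0}y$ with $x\in\Gamma_C$ and $y\in\Gamma_{F\cup bC}$. Then $x\in\Gamma_F$, so $x\in\Gamma_{F\cup C}$. Also $b^{-1}yb\in A_{F\cup C}$. This contradicts the display.

By Fact \ref{fac:bdd}(3) there is a finite union $C'$ of blocks of $\bar B^s$ such that $\gamma_{s,1}\notin P_s\gamma_{s,0}Q_s$, where
\[
L_{s+1}=L_s\cup bC\cup C',\qquad P_s=\Gamma_C,\qquad Q_s=\Gamma_{L_{s+1}}.
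\]
Let $E_{s+1}$ consist of $E_s$, $C$, $bC$, $C'$ and the $\gamma_{s,n}$. Extract $\bar B^{s+1}$ over $E_{s+1}$ from the blocks of $\bar B^s$ to the right of $C'$. This gives the next extension.

Now let $s<t$. We have $\gamma_{t,n}\in\Gamma_{L_t}\subseteq Q_s$. The closed condition $\gamma_{s,n}\in\Gamma_B$ holds of all blocks $B$ of $\bar B^s$, so it belongs to the type over $E_{s+1}$ of the blocks of $\bar B^{s+1}$. It therefore holds of all blocks used at stage $t$, and $\gamma_{s,n}\in P_t$. This contradicts Lemma \ref{lem:double}.
\end{proof}

Passing to a tight extension makes $\Gamma_L$ smaller, and it could pin the distinguished vertices. The main step of the proof is to show that this can be avoided.

\begin{prop}\label{prop:main}
There is a tight frame in which $v_i$ is not pinned by $L\cup B_{\Qq\setminus\{i\}}$, for every $i$.
\end{prop}

\begin{proof}
Suppose not. We first observe:
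\begin{itemize}
\item[$(*)$] Every frame has an extension $(E',L,\bar B)$ in which $L$ pins every $v_i$.
\end{itemize}
Indeed, in a tight extension $v_0$ is pinned by $L\cup B_J$ for some finite $J\not\ni0$. Add $B_J$ to $L$ and to the parameters, and keep only the blocks indexed by an open interval around $0$ that misses $J$.

Let $\mu=|T|+|E|+|e_0|$ and $\kappa=\mu^+$.

\smallskip
\emph{Step 1: pinning vertices one after another.} By recursion on $s\leq\kappa$ we build increasing sets $E_s$ and $L_s$, and an increasing chain of types of $E_s$-indiscernible sequences of blocks $B_i=(v_{i,t})_{t<s}$, for $i\in\Qq$. We require that:
\begin{itemize}
\item $L_s$ and the $v_{i,t}$ form a flag, in which the $v_{i,t}$ are ordered lexicographically and form a convex set;
\item for $t<s$, the vertex $v_{i,t}$ is free over $L_t$ and pinned by $L_{t+1}$.
\end{itemize}
Start with $E_0=E$ and $L_0=\emptyset$, and take unions at limits. At a successor step, use Lemma \ref{lem:flags}(3) repeatedly to insert a vertex $v_{i,s}$, free over $L_s$, at the top of each block. Extract over $E_s$. This does not change the type of the old blocks, and it gives a frame with distinguished vertices $v_{i,s}$. Apply $(*)$ to obtain $E_{s+1}$ and $L_{s+1}$. Convexity is preserved by Remark \ref{rem:convex}.

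\smallskip
\emph{Step 2: a frame in which each vertex comes with a set pinning it.} For $t<\kappa$ choose a finite subset of $L_{t+1}$ which pins $v_{0,t}$. By the $\Delta$-system lemma, for $\kappa$ many $t$ these subsets have the form $L\cup C_t$, with $L$ fixed and $L$, $C_t$ pairwise disjoint. For infinitely many of these $t$, the sets $C_t$ have the same size and the pinning is witnessed by the same formula over $E$. If $t<t'$, then $v_{0,t'}$ is free over $L\cup C_t\subseteq L_{t'}$. Extracting over $E\cup L$ from the tuples $(v_{0,t},C_t)$, we obtain a frame $(E\cup L,L,(v_i,C_i)_{i\in\Qq})$ such that:
\begin{enumerate}
\item[(a)] $v_i$ is pinned by $L\cup C_i$;
\item[(b)] $v_j$ is free over $L\cup C_i$ whenever $i<j$;
\item[(c)] $\{v_i:i\in\Qq\}$ is convex in the flag.
\end{enumerate}
Apply $(*)$ to this frame. In the extension (a)--(c) still hold, and some finite set $M$ of vertices outside the blocks pins every $v_i$. Stretch the sequence of blocks to length $\lambda=(2^\mu)^+$, and put $F=M\cup L\cup\bigcup_{i<\lambda}C_i$.

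\smallskip
\emph{Step 3: moving all the $v_i$ to one colour.} Let $g$ be a common element of the cosets of the flag $F\cup\{v_i:i<\lambda\}$. Let $d_i$ be the colour of $v_i$, and let $d=d_0$. By (c), the sequence $(d_i)_{i<\lambda}$ is indiscernible over $E$ together with the colours of $F$. So it is indiscernible over some model $N$ containing these parameters.

Choose $\sigma_i\in\Aut(\C/N)$ with $\sigma_i(d_i)=d$. The set $\Gamma\backslash A/H_F$ is bounded, and the three groups are type-definable over $N$. By Fact \ref{fac:bdd}(1) there is $\gamma_i\in\Gamma$ such that
\[
g_i:=\gamma_i\sigma_i(g)\in gH_F.
\]
Put $w_i=(d,g_i)$. The map $x\mapsto\gamma_i\sigma_i(x)\gamma_i^{-1}$ is an automorphism of the abstract group $A$. For each $C\subseteq F$ it sends $\Gamma_C=\Gamma\cap gH_Cg^{-1}$ onto $\Gamma\cap g_iH_Cg_i^{-1}=\Gamma_C$. It sends $U_{v_i}$ onto $U_{w_i}$ and $V_{v_i}$ onto $V_{w_i}$. Hence (a) and (b) hold with the $w_i$ in place of the $v_i$, and $M$ pins every $w_i$.

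\smallskip
\emph{Step 4: the contradiction.} The set $\Gamma\backslash A/(H_M\cap H(d))$ has size at most $2^\mu$. So there is $l<\lambda$ such that, for infinitely many $i$,
\[
g_i=\delta_ig_lh_i\qquad\text{with }\delta_i\in\Gamma\text{ and }h_i\in H_M\cap H(d).
\]
Since $g_i,g_l\in gH_M$, we have $\delta_i\in\Gamma_M$. As $M$ pins $w_l$, there are $i<j$ among these indices with $\delta_i^{-1}\delta_j\in V_{w_l}=g_lV(d)g_l^{-1}$. Therefore $g_i^{-1}g_j\in V(d)$, and so
\[
V_{w_i}=g_iV(d)g_i^{-1}\subseteq g_jV(d)^3g_j^{-1}\subseteq U_{w_j}.
\]
By (b), the group $\Gamma_{L\cup C_i}$ is $U_{w_j}$-wide. Hence it is $V_{w_i}$-wide, contradicting (a).
\end{proof}

\subsection{The chain condition}

\begin{thm}\label{thm:indisc}
Let $G$ be a group type-definable over $E$, and let $(e_i)_{i\in\Qq}$ be an $E$-indiscernible sequence of small tuples. Suppose that $H_i=H(e_i)$ are subgroups of $G$, defined by a fixed partial type over $E$ with parameter $e_i$. Then $[H_{\neq i}:H]$ is bounded for every $i$.
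\end{thm}

\begin{proof}
Suppose not. By Fact \ref{fac:bdd}(2) and indiscernibility, there is a symmetric relatively definable set $D(e_i)\supseteq H(e_i)$ such that $H_{\neq i}$ is $D(e_i)$-wide, for all $i$. By compactness there is a symmetric relatively definable $D'(e_i)\supseteq H(e_i)$ with $D'(e_i)^3\subseteq D(e_i)$. Put
\[
U(e)=\{g:H(e)gH(e)\subseteq D(e)\},\qquad V(e)=\{g:H(e)gH(e)\subseteq D'(e)\}.
\]
These are neighbourhoods of $H(e)$ with type-definable complements in $G$, and $V(e)^3\subseteq U(e)\subseteq D(e)$. After prefixing to the $e_i$ an increasing sequence from the order sort, we have a system $\mathcal S$ with $\Gamma=A=G$. For a vertex $u=(e,c)$ of $\mathcal S$, write $G_u=cH(e)c^{-1}$.

Say that a system has \emph{rank $m$} if it has the following form.
\begin{itemize}
\item Its group is $A=A^0\times\dots\times A^m$, its $i$-th subgroup is $H_i^0\times\dots\times H_i^m$, where $H_i^t\leq A^t\leq G$, and $\Gamma$ lies in the diagonal of $G^{m+1}$.
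\item Its $i$-th colour includes, in fixed positions, vertices $u_i^0,\dots,u_i^m$ of $\mathcal S$ such that $H_i^t\leq G_{u_i^t}$.
\item Its two $i$-th neighbourhoods are the preimages of $U_{u_i^0}$ and $V_{u_i^0}$ under the projection to $A^0$.
\item For $1\leq t\leq m$, the group $\bigcap_{j\neq i}H_j^t$ is $V_{u_i^t}$-wide.
\end{itemize}
We may regard $\mathcal S$ as a system of rank $0$, with $u_i^0=(e_i,1)$.

Given a system of rank $m$, we construct one of rank $m+1$. Take a frame $(E',L,\bar B)$ in it as in Proposition \ref{prop:main}. Define
\[
\tilde A=A_L\times\Gamma_L,\qquad\tilde\Gamma=\{(\gamma,\gamma):\gamma\in\Gamma_L\},\qquad\tilde H_i=A_{L\cup B_i}\times\Gamma_{L\cup B_i}.
\]
For any flag $F$, the group $A_F$ is a product of $m+1$ subgroups of $G$, and we identify the diagonal group $\Gamma_F$ with a subgroup of $G$. So $\tilde A$ and $\tilde H_i$ are products of $m+1$ factors and one more.

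Write the distinguished vertex $v_i$ as $(d,(g^0,\dots,g^m))$, and let $u^0,\dots,u^m$ be the vertices of $\mathcal S$ included in $d$. Put $\tilde u_i^t=g^tu^t$ for $t\leq m$, and $\tilde u_i^{m+1}=\tilde u_i^0$. The $t$-th factor of $\tilde H_i$ lies in $G_{\tilde u_i^t}$. The new $i$-th colour is $B_i$, listed starting with $v_i$, followed by the $\tilde u_i^t$. The new parameter set is $E'$, and the new neighbourhoods are those determined by $\tilde u_i^0$. We check the remaining conditions.
\begin{itemize}
\item Condition (S1) follows from Lemma \ref{lem:flags}(2).
\item Wideness in the factors $1,\dots,m$ follows from the same argument, applied in each factor: conjugate by a common element of the cosets of the flag.
\item Wideness in the factor $m+1$ says exactly that $L\cup B_{\Qq\setminus\{i\}}$ does not pin $v_i$.
\item The map $(a,\gamma)\mapsto\gamma^{-1}a$ induces a bijection from $\tilde\Gamma\backslash\tilde A/\bigcap_{j\in J}\tilde H_j$ to $\Gamma_{L\cup B_J}\backslash A_L/A_{L\cup B_J}$. So (S2) holds because the frame is tight.
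\end{itemize}
Thus there are systems of every finite rank.

Consider a system of rank $m$, and write $u_0^t=(e^t,c_t)$. For $1\leq t\leq m$ choose $(a_{t,n})_{n<\omega}$ witnessing that $A^t$ is $V_{u_0^t}$-wide. We may take these sequences mutually indiscernible over a model containing the parameters of the system and its $0$-th colour. Then the tuples $(1,a_{1,f(1)},\dots,a_{m,f(m)})$, for $f:\{1,\dots,m\}\to\omega$, all have the same type over that model. By (S2) and Fact \ref{fac:bdd}(1), they lie in a single double coset of $\Gamma$ and $\prod_tH_0^t$.

Put $y_{t,n}=a_{t,n}c_t$ and $z_t=y_{t,0}$. Since $\Gamma$ is diagonal, for every $f$ there is a single $\gamma\in G$ such that
\[
\gamma\in y_{t,f(t)}\,H(e^t)\,z_t^{-1}\qquad\text{for all }1\leq t\leq m.
\]
Moreover $y_{t,n}^{-1}y_{t,n'}\notin V(e^t)$ for $n\neq n'$.

Finally, consider the closed condition saying that $e$ is a colour of $\mathcal S$, that $y,y',z\in G$, and that $y^{-1}y'\notin V(e)$. It implies that $yH(e)z^{-1}$ and $y'H(e)z^{-1}$ are disjoint. By compactness, there is a formula $\psi(x;y,z,e)$ in the partial type ``$x\in yH(e)z^{-1}$'' such that this condition implies that $\psi(x;y,z,e)\wedge\psi(x;y',z,e)$ is inconsistent. The formula $\psi$ does not depend on $m$. The array $\psi(x;y_{t,n},z_t,e^t)$ has $m$ infinite $2$-inconsistent rows, and all its paths are consistent. So $\psi$ has $\TP_2$, a contradiction.
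\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) It suffices to treat families of exactly $k$ subgroups, since intersecting with further subgroups does not increase an index. Suppose that for every $k$ there are $k$ subgroups $\varphi(G,a_i)$ for which all the indices are at least $k$. By compactness and extraction, there is an indiscernible sequence of such subgroups with all $[H_{\neq i}:H]$ infinite. As $H$ is relatively definable in $H_{\neq i}$, these indices are unbounded. This contradicts Theorem \ref{thm:indisc}.

(2) By compactness, every type-definable group is a subgroup of a group defined by countably many formulas. So we may assume that the ambient group $G$ is type-definable over a countable set $E$. Suppose that all the indices are unbounded. For each $i$ choose symmetric sets $D_{i,n}=\varphi_{i,n}(G,a_{i,n})\supseteq H_i$, for $n<\omega$, such that $D_{i,n+1}^2\subseteq D_{i,n}$ and $H_{\neq i}$ is $D_{i,0}$-wide. By compactness, some formula $\chi_{i,n}$ over $E$, true of $(a_{i,n},a_{i,n+1})$, implies that $1\in D_{i,n}=D_{i,n}^{-1}$ and $D_{i,n+1}^2\subseteq D_{i,n}$.

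Choose decreasing sets $I_n\subseteq|T|^+$, each of size $|T|^+$, such that $(\varphi_{i,n},\chi_{i,n})$ is constant for $i\in I_n$, say equal to $(\varphi_n,\chi_n)$. By compactness and extraction, there is an $E$-indiscernible sequence of tuples $e_i=(b_{i,n})_{n<\omega}$, for $i\in\Qq$, with two properties. First, all the $\chi_n(b_{i,n},b_{i,n+1})$ hold, so $H(e_i)=\bigcap_n\varphi_n(G,b_{i,n})$ is a subgroup. Second, $\bigcap_{j\neq i}H(e_j)$ is $\varphi_0(G,b_{i,0})$-wide. This contradicts Theorem \ref{thm:indisc}.
\end{proof}

We can now remove normality from \cite[Theorem 2.4]{CKS}.

\begin{cor}
Let $G$ be a group definable in an $\NTP_2$ theory, and let $(\varphi(G,a))_{a\in C}$ be a family of subgroups. There is $k<\omega$ such that every finite $C'\subseteq C$ has a subset $C_0$ with $|C_0|<k$ and
\[
\Bigl[\,\bigcap_{a\in C_0}\varphi(G,a):\bigcap_{a\in C'}\varphi(G,a)\Bigr]\leq k^{|C'|}.
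\]
In particular, for every definable action of $G$ there is $k$ such that the pointwise stabilizer of any finite set has finite index in the stabilizer of fewer than $k$ of its points. The same holds for centralizers of finite subsets of $G$.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:A}(1) to discard one parameter at a time, until fewer than $k$ remain.
\end{proof}

\begin{rem}
The cardinal $|T|^+$ in Theorem \ref{thm:A}(2) is optimal. Take a direct sum $\bigoplus_{i<\kappa}W_i$ of infinite $\Ff_2$-vector spaces, with a predicate for each $H_i=\bigoplus_{j\neq i}W_j$. Its theory is stable of size $\kappa$, and all the indices $[H_{\neq i}:H]$ are unbounded. Also, one cannot ask for $H_{\neq i}=H$ in Theorem \ref{thm:A}(1). This is shown by the hyperplanes $a^\perp$ in an infinite symplectic space over $\Ff_2$, whose theory is simple.
\end{rem}

\section{Rings and fields with $\NTP_2$}\label{sec:rings}

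Rings are commutative and unital. For a tuple $\bar\alpha=(\alpha_0,\dots,\alpha_{n-1})$ in an $\Ff_p$-algebra, let $\Delta(\bar\alpha)=\det(\alpha_i^{p^j})_{i,j<n}$ be its Moore determinant. In a field, $\Delta(\bar\alpha)\neq0$ if and only if the $\alpha_i$ are linearly independent over $\Ff_p$ \cite[Section 1.3]{Go}.

The next lemma takes the place of the algebraic groups used in \cite{KSW,CKS}. For related explicit computations, see Bays' appendix to \cite{CH}, and \cite{J1}.

\begin{lem}\label{lem:moore}
Let $R$ be an $\Ff_p$-algebra, let $\bar\alpha\in R^n$, and let $c_0,\dots,c_{n-1}\in\sqrt{\Delta(\bar\alpha)R}$. Then there is $x\in R$ with $\alpha_i^{p^{n-1}}x\in c_i+\wp(R)$ for all $i<n$.
\end{lem}

\begin{proof}
Since $y^p\equiv y$ modulo $\wp(R)$, we may assume that $c_i\in\Delta(\bar\alpha)R$. By Cramer's rule there are $s_j\in R$ with $\sum_{j<n}\alpha_i^{p^j}s_j=c_i$ for all $i$. Put $x=\sum_{j<n}s_j^{p^{n-1-j}}$. Then
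\[
\alpha_i^{p^{n-1}}x=\sum_{j<n}\bigl(\alpha_i^{p^j}s_j\bigr)^{p^{n-1-j}}\equiv c_i\pmod{\wp(R)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Suppose that $K/\wp(K)$ is unbounded. Take a sequence $(c_l)_{l<\omega}$ in distinct cosets, indiscernible over the parameters of $K$. By compactness, some formula $\psi(u,z)$ in the partial type ``$u\in z+\wp(K)$'' makes $\{\psi(u,c_l):l<\omega\}$ $2$-inconsistent.

Given $n$, choose $\alpha_0,\dots,\alpha_{n-1}\in K$ linearly independent over $\Ff_p$. The array $\psi(\alpha_i^{p^{n-1}}x,c_l)$, for $i<n$ and $l<\omega$, has $2$-inconsistent rows. Its paths are consistent by Lemma \ref{lem:moore}. So $\psi(yx,z)$ has $\TP_2$.
\end{proof}

The following is essentially an observation of Simon, recorded in \cite[Proposition 2.1, Remark 2.2]{dEH}. We include a proof of the form we need.

\begin{lem}\label{lem:width}
Let $R$ be a ring definable in an $\NTP_2$ theory.
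\begin{enumerate}
\item Every set of pairwise incomparable prime ideals of $R$ is finite.
\item Every finitely generated ideal $I$ contains an element $a$ with $I\subseteq\sqrt{aR}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k$ be given by Theorem \ref{thm:A}(1) for the family of principal ideals. Suppose that $(\pp_{i,l})_{i,l<k}$ are pairwise incomparable primes. Choose $u_{i,l}\notin\pp_{i,l}$ lying in all the other primes of the family, and put $b_i=\sum_{j\neq i}\sum_lu_{j,l}$. Then $b_i\in\pp_{j,l}$ if and only if $j=i$. For each $i$, the $k$ elements $u_{i,l}\prod_{j\neq i}b_j$, for $l<k$, lie in $\bigcap_{j\neq i}b_jR$. They are distinct modulo $b_iR$, since the $l$-th is the only one outside $\pp_{i,l}$. This contradicts the choice of $k$.

(2) As $I$ is finitely generated, Zorn's lemma shows that each prime not containing $I$ lies in a prime that is maximal with this property. By (1) there are finitely many such maximal primes. By prime avoidance some $a\in I$ lies in none of them. So every prime containing $a$ contains $I$.
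\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $J$ be the Jacobson radical of $R$, which is definable. By Lemma \ref{lem:width}(1), $R/J$ is a finite product of interpretable fields. So $R/(J+\wp(R))$ is finite by Fact \ref{fac:CKS}(2). It remains to show that $J$ meets only finitely many cosets of $\wp(R)$.

The formula $yx-z\in\wp(R)$, with parameter variables $y,z$, does not have $\TP_2$. So for some $n$ it has no $n\times n$ array with $2$-inconsistent rows and consistent paths. Suppose that $c_0,\dots,c_{n-1}\in J$ lie in distinct cosets of $\wp(R)$. By Lemma \ref{lem:width}(2) there is $a\in J$ such that all the $c_l$ lie in $\sqrt{aR}$. Put $\bar\alpha=(1,a,\dots,a^{n-1})$.

Let $\pp$ be a prime containing $\Delta(\bar\alpha)$. The $\alpha_i$ are then linearly dependent over $\Ff_p$ in the domain $R/\pp$, so $f(a)\in\pp$ for some non-zero $f\in\Ff_p[X]$. Since $a\in J$, the element $f(a)$ is a power of $a$ times a unit. Hence $a\in\pp$.

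It follows that all the $c_l$ lie in $\sqrt{\Delta(\bar\alpha)R}$. By Lemma \ref{lem:moore}, the formulas $\alpha_i^{p^{n-1}}x-c_l\in\wp(R)$, for $i,l<n$, form an array of the kind that was excluded.
\end{proof}

\section{Questions and further directions}\label{sec:questions}

For type-definable normal subgroups, the chain condition has quantitative forms \cite[Proposition 4.5]{CKS}. In a strong theory $\omega$ many subgroups suffice, with no uniformity assumption. In a theory of finite burden, a bounded finite number suffices. We have not been able to remove normality from these two statements.

\begin{problem}
Let $(H_i)_{i<\kappa}$ be type-definable subgroups of $G$, with all the indices $[H_{\neq i}:H]$ unbounded. Is there an inp-pattern of depth $\kappa$ in $G$, when $\kappa\leq\omega$?
\end{problem}

The main obstacle to adapting our proof is Step 3 of Proposition \ref{prop:main}. It uses automorphisms carrying one colour to another, and a countable family of unrelated subgroups need not provide any.

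\begin{problem}
Is $R/\wp(R)$ bounded for every type-definable commutative $\Ff_p$-algebra $R$ in an $\NTP_2$ theory?
\end{problem}

\begin{thebibliography}{KSW11}

\bibitem[BS76]{BS} J. T. Baldwin and J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A 21 (1976), 267--276.

\bibitem[Boi21]{Bo} B. Boissonneau, \emph{Artin-Schreier extensions and combinatorial complexity in henselian valued fields}, arXiv:2108.12678.

\bibitem[Che14]{Ch} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem[CH21]{CH} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields II}, with an appendix by M. Bays, Forum Math. Sigma 9 (2021).

\bibitem[CKS15]{CKS} A. Chernikov, I. Kaplan and P. Simon, \emph{Groups and fields with $\NTP_2$}, Proc. Amer. Math. Soc. 143 (2015), 395--406. Numbering as in arXiv:1212.6213.

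\bibitem[dEH21]{dEH} C. d'Elb\'ee and Y. Halevi, \emph{Dp-minimal integral domains}, Israel J. Math. 246 (2021).

\bibitem[Gos96]{Go} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[Joh21]{J2} W. Johnson, \emph{Henselianity in NIP $\Ff_p$-algebras}, arXiv:2111.02095.

\bibitem[Joh22]{J1} W. Johnson, \emph{Type-definable NIP fields are Artin-Schreier closed}, arXiv:2201.02778.

\bibitem[KSW11]{KSW} I. Kaplan, T. Scanlon and F. O. Wagner, \emph{Artin-Schreier extensions in NIP and simple fields}, Israel J. Math. 185 (2011), 141--153.

\bibitem[KS13]{KS} I. Kaplan and S. Shelah, \emph{Chain conditions in dependent groups}, Ann. Pure Appl. Logic 164 (2013), 1322--1337.

\bibitem[She80]{Sh} S. Shelah, \emph{Simple unstable theories}, Ann. Math. Logic 19 (1980), 177--203.

\end{thebibliography}

\end{document}
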